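\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\modulo}{~~({\rm mod}~\pi^2)}
\newcommand{\modulos}{~~({\rm mod}~4\pi^2)}

\begin{document}

\title{A short proof of the Cho--Murakami theorem\\ on optimistic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Kashaev invariant and the colored Jones polynomial of a hyperbolic knot
have the same optimistic limit modulo $4\pi^2$. At each crossing, one potential function is the
Legendre transform of the other, and a single integration shows this for all types of crossings.
\end{abstract}

\section{Introduction}\label{sec1}

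\subsection{Preliminaries}

For a hyperbolic knot $K$, the volume conjecture \cite{Kashaev}, in the complexified form of \cite{MMOTY}, predicts
$$2\pi i\lim_{N\rightarrow\infty}\frac{\log\langle K\rangle_N}{N}\equiv i(\vol(K)+i\,\cs(K))\modulo.$$
Here $\langle K\rangle_N$ is the Kashaev invariant, and $\vol(K)$ and $\cs(K)$ are the volume and the
Chern--Simons invariant of $S^3-K$. The {\it optimistic limit} of H.~Murakami \cite{Murakami} is a formal
substitute for the left-hand side. One replaces the $q$-factorials of a state sum by dilogarithms
$\li(x)=-\int_0^x\log(1-t)\frac{dt}{t}$ to obtain a potential function $F(x_1,\ldots,x_k)$, and then evaluates
$$F_0:=F-\sum_{a}\left(x_a\frac{\partial F}{\partial x_a}\right)\log x_a$$
at a solution of the equations $\exp(x_a\,\partial F/\partial x_a)=1$.

Yokota \cite{Yokota} carried this out for the Kashaev invariant. His potential function $V$ has its variables
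on the sides of a knot diagram, and we write $\mathcal{H}_1$ for its system of equations.
Throughout the paper, the diagram satisfies Assumptions 1.1--1.4 and 2.2 of \cite{Yokota}.
Yokota showed that $\mathcal{H}_1$ is then the system of hyperbolicity equations of an ideal triangulation of $S^3-K$.
A solution is {\it essential} if its shape parameters avoid $0$, $1$ and $\infty$, and {\it geometric}
if they also describe the complete hyperbolic structure. When an essential solution exists,
so does a geometric one (see \cite[Section 2.8]{Tillmann}).

\begin{thm}[Yokota \cite{Yokota}]\label{yokota}
The geometric solution $\bz^{(0)}$ of $\mathcal{H}_1$ satisfies
$$V_0(\bz^{(0)})\equiv i(\vol(K)+i\,\cs(K))\modulo.$$
\end{thm}

The Kashaev invariant is a value of the colored Jones polynomial \cite{MM}, but the R-matrix of the latter
leads to another potential function $W$, whose variables lie on the regions of the diagram.
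We write $\mathcal{H}_2$ for its system of equations. After work on two-bridge links \cite{Ohnuki}
and twist knots \cite{CMtwist}, Cho and J.~Murakami \cite{CM} defined $W$ in general and proved that
the two optimistic limits agree modulo $4\pi^2$.

Their proof establishes eight dilogarithm identities by tracking branches and using the Bloch--Wigner function,
and then computes the difference $V_0-W_0$ separately for each type of crossing.
Cho \cite{Cho} later treated a version for links in which no tetrahedra are collapsed.
The proof of the congruence modulo $4\pi^2$ given there is a sketch based on the calculations of \cite{CM}.
The complex volume formulas of \cite{CKK} and \cite{Cho} (see also \cite{Yoon}) compare the two values as well,
but only modulo $\pi^2$. Our purpose is to replace those calculations by one factorization and one integration.

\subsection{Main result}

A corner $c$ of the diagram lies at a crossing and in a region. Let $w_c$ be the variable of that region,
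and let $s_c$ be the variable of the under side of $c$ divided by that of its over side.
(The conventions for collapsed crossings are in Sections \ref{sec2} and \ref{sec3}.)
The correspondence between solutions then takes the following form.

\begin{lem}\label{corr}
Let $\bz$ be an essential solution of $\mathcal{H}_1$. There is a unique assignment $\bw$ of the region variables
such that, for some nonzero constants $\lambda_n$,
\begin{equation}\label{key}
w_c=\lambda_n(1-s_c)\quad\text{for each vertex $n$ and each corner $c$ at $n$.}
\end{equation}
It is the assignment associated with $\bz$ in \cite{CM}. If $\bw$ is essential, then it is a solution of $\mathcal{H}_2$.
\end{lem}

The following statement is Theorem 1.3 of \cite{CM}.

\begin{thm}\label{main}
Let $K$ be a hyperbolic knot with a diagram satisfying Yokota's assumptions.
Let $\bz$ be an essential solution of $\mathcal{H}_1$ and let $\bz^{(0)}$ be the geometric solution.
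Suppose that the assignments $\bw$ and $\bw^{(0)}$ corresponding to them are essential. Then
\begin{enumerate}
\item $V_0(\bz)\equiv W_0(\bw)\modulos$,
\item $\bw^{(0)}$ is the geometric solution of $\mathcal{H}_2$, and
$$W_0(\bw^{(0)})\equiv i(\vol(K)+i\,\cs(K))\modulo.$$
\end{enumerate}
\end{thm}

Both proofs are in Section \ref{sec5}. We take definitions from \cite{CM}, but none of its lemmas or propositions.
As in \cite{CM}, Theorem \ref{yokota} enters only in the last congruence.

The idea is to move the region variables at one vertex along the line $1-p\,s_c$, from $p=0$ to $p=1$.
On this line, the exponentiated derivatives of the local term of $W$ are just $(p\,s_c)^{\pm1}$.
Hence the derivative of the local term of $W_0$ is the integrand that defines $\sum_c\pm\li(p\,s_c)$.
Both functions vanish at $p=0$, and at $p=1$ the second one is the local term of $V$.
The path itself chooses all the branches, and it serves for collapsed crossings too.
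In particular, the local terms are Legendre transforms of each other, which gives a precise form to
the duality suggested in \cite{Cho}.

Several ingredients come from earlier work. Formula (\ref{key}) is a rewriting of the relations between
shape parameters in \cite{CM}, and the final cancellation over the diagram is also theirs.
Lemma \ref{branch} is a variant of \cite[Lemma 3.1]{CM} and \cite[Lemmas 2.1 and 2.2]{CKK}.
Side variables were interpreted as vertices of an ideal octahedron by Kim, Kim and Yoon \cite{KKY}.
At an uncollapsed crossing, our identity (\ref{legendre}) is, up to the reflection and inversion formulas,
a form modulo $4\pi^2$ of the classical nine-term relation attributed to Mantel (see \cite{Lewin}),
and differentiation is the classical way to prove such relations.
What we add is the observation that the line above handles all vertices and all branches together.

The paper is arranged as follows. Section \ref{sec2} recalls the two triangulations and Section \ref{sec3}
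the two potential functions. Section \ref{sec4} contains two computations at a single vertex.
In Section \ref{sec5}, we integrate and sum over the vertices.

\section{The two triangulations}\label{sec2}

We recall the constructions of \cite{Yokota} and \cite{CM} in the notation used below.

\subsection{Yokota triangulation}\label{sec21}

Cut the diagram open, and erase the over-passing arc $I$ and the under-passing arc $J$ at the two open ends.
What remains is the projection of an arc, so it is a connected plane graph $G$. Its edges are called {\it sides}.
Its vertices are the remaining crossings, which are four-valent, and the inner endpoints of $I$ and $J$, which are trivalent.
An under side is missing at the endpoint of $I$, and an over side is missing at the endpoint of $J$.

A {\it corner} $c$ is the sector at a vertex from a side $c^-$ to the next side $c^+$ counterclockwise.
Put $\sigma_c=1$ if $c^-$ is over and $c^+$ is under at that vertex, and $\sigma_c=-1$ in the opposite case.
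A trivalent vertex also has one corner of neither kind. We call it {\it flat}, denote it by $f$, and put $\sigma_f=0$.
The signs at each vertex add up to $0$. A corner is {\it outer} if it lies in the unbounded region, and {\it inner} otherwise.
Each vertex has at most one outer corner, and flat corners are inner.\footnote{This is
implicit in the statement of the theorem, since otherwise $W$ would have $0$ in a denominator.
The one case not covered by this remark, in which both non-flat corners of a trivalent vertex are outer, cannot occur.
Indeed, the arc tracing $G$ begins or ends with the side between these corners and visits the vertex once more.
So this side lies on a cycle, and it separates two different regions.}

On each crossing, place an octahedron with poles $E,F$ and equator $A,B,C,D$.
The points $A,B,C,D$ correspond to the four sides in counterclockwise order, with $A$ and $C$ on the over strand.
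The octahedra are glued along the diagram and then collapsed. Those on erased crossings disappear.
At a vertex of $G$, the following edges are contracted:
\begin{itemize}
\item the equatorial edge of an outer corner,
\item the edge from $E$ to the point of a missing under side,
\item the edge from $F$ to the point of a missing over side.
\end{itemize}
Divide each octahedron into the oriented tetrahedra $EFAB$, $EFBC$, $EFCD$ and $EFDA$, and discard those with a contracted edge.
This is Yokota triangulation of $S^3-K$. It has one tetrahedron for each inner non-flat corner.

\subsection{Thurston triangulation}\label{sec22}

The second triangulation, which goes back to D.~Thurston \cite{Thurston}, divides the same octahedra into the oriented tetrahedra
\begin{equation}\label{five}
AFBD,\quad CFDB,\quad BEAC,\quad DECA,\quad ACDB.
\end{equation}
One discards those with a contracted edge, and also any two that come to have the same four vertices.
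At a four-valent vertex, all five survive if there is no outer corner. Otherwise the two that do not contain
the contracted edge survive. At a trivalent vertex, the survivors are the tetrahedra of Yokota triangulation.
For example, if $B=E$, then $BEAC$ is discarded, $DECA$ cancels $ACDB$, and $AFBD$ and $CFDB$ become $EFDA$ and $EFCD$.

\section{The two potential functions}\label{sec3}

\subsection{Side variables}\label{sec31}

Give each side $e$ a nonzero variable $z_e$, except that $z_e=1$ on the boundary of the unbounded region.
Choose logarithms $\zeta_e$ of the $z_e$, with $\zeta_e=0$ on that boundary. For each corner, put
$$t_c:=\frac{z_{c^+}}{z_{c^-}},\qquad \tau_c:=\zeta_{c^+}-\zeta_{c^-},\qquad
s_c:=\begin{cases}t_c^{\sigma_c}&\text{if $c$ is not flat},\\ 0&\text{if $c$ is flat}.\end{cases}$$
An outer corner has $s_c=1$ and $\tau_c=0$. For each vertex $n$ and each region $R$, we have
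\begin{equation}\label{telescope}
\sum_{c\text{ at }n}\tau_c=0,\qquad \sum_{c\text{ in }R}\tau_c=0.
\end{equation}
The first sum telescopes around $n$. The second does so around $R$, because a side of $R$ is $c^+$ at one end and $c^-$ at the other.

Yokota's potential function is $V=\sum_nV_n$, where
$$V_n:=\sum_{\text{inner }c\text{ at }n}\sigma_c\left(\li(s_c)-\frac{\pi^2}{6}\right).$$
The tetrahedron of a corner $c$ has shape parameter $t_c$ at the edge $EF$.
Thus $\bz$ is essential exactly when $s_c\neq1$ at all inner corners.

\subsection{Region variables}\label{sec32}

Give the unbounded region the value $0$, one bounded region the value $1$, and every other region $R$ a nonzero variable $w_R$.
The potential function of \cite{CM} is $W=\sum_nW_n$. Here $W_n$ is a function of one variable $x_c$ for each corner at $n$,
evaluated at $x_c=w_c$.

At a four-valent vertex, number the corners counterclockwise by $r\in\mathbb{Z}/4$.
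Corner $0$ is the outer corner if there is one, and is arbitrary otherwise. Then
\begin{equation}\label{W4}
\begin{split}
W_n:=\sigma_0\Bigl\{&\li\Bigl(\frac{x_1}{x_2}\Bigr)+\li\Bigl(\frac{x_3}{x_2}\Bigr)
-\li\Bigl(\frac{x_0}{x_1}\Bigr)-\li\Bigl(\frac{x_0}{x_3}\Bigr)+\li\Bigl(\frac{x_0x_2}{x_1x_3}\Bigr)\\
&-\frac{\pi^2}{6}+\log\frac{x_1}{x_2}\log\frac{x_3}{x_2}\Bigr\}.
\end{split}
\end{equation}
At a trivalent vertex,
\begin{equation}\label{W3}
W_n:=-\sum_{c\neq f}\sigma_c\,\li\Bigl(\frac{x_c}{x_f}\Bigr).
\end{equation}
The variable of an outer corner occurs only in numerators, and the terms containing it are dropped, since $\li(0)=0$.

Formula (\ref{W4}) covers the eight functions $P_1,\ldots,P_4$ and $N_1,\ldots,N_4$ of \cite[Section 3.2]{CM}.
They arise, in this order, by taking as corner $0$ the regions called $w_l,w_m,w_j,w_k$ there.
(In some of them both logarithms in the product have inverted arguments, which is only a change of branch.)
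Formula (\ref{W3}) covers the four functions for the endpoints of $I$ and $J$.

We call $(x_c)$ {\it regular} if no denominator in $W_n$ vanishes and no dilogarithm has argument $1$.
Up to inversion, the nonzero arguments of the dilogarithms are the shape parameters of Thurston triangulation
(see (\ref{shapes}) below). Thus $\bw$ is essential exactly when $(w_c)$ is regular at every vertex.

\subsection{Branches}\label{sec33}

Let $F$ be a constant plus an integer combination of terms $\li(M)$ and $\log M\log M'$,
where $M,M'$ are Laurent monomials in nonzero variables $x_a$. Assume that no dilogarithm has argument $1$.
For logarithms $\xi_a$ of the $x_a$, put
$$F_0(\xi):=F-\sum_a\xi_a\frac{\partial F}{\partial \xi_a},\qquad y_a:=\exp\frac{\partial F}{\partial \xi_a}.$$
From now on, $F_0$ takes values in $\mathbb{C}/4\pi^2\mathbb{Z}$, and $\equiv$ means congruence modulo $4\pi^2$
unless another modulus is shown.

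\begin{lem}\label{branch}
The values $y_a$ and $F_0(\xi)$ are independent of the branch of $F$. Adding $2\pi i$ to $\xi_a$ adds
$-2\pi i\log y_a$ to $F_0$. Moreover,
\begin{equation}\label{dF}
dF_0=-\sum_a\xi_a\,d\log y_a.
\end{equation}
\end{lem}

\begin{proof}
Two branches of $\log M$ differ by an element of $2\pi i\mathbb{Z}$, and two branches of $\li(M)$ by an element of
$2\pi i\mathbb{Z}\log M+4\pi^2\mathbb{Z}$. So two branches of $F$ differ by $2\pi i\sum_a k_a\xi_a+4\pi^2k$
with integers $k_a$ and $k$. This leaves $y_a$ fixed and changes $F_0$ by $4\pi^2k$.
The second claim follows from the definition with the branch of $F$ held fixed, and (\ref{dF}) is the product rule.
\end{proof}

We can compute $F_0$ term by term. If $M=e^u$ and $M'=e^v$, with $u,v$ the corresponding linear forms in $\xi$,
then $\log M\log M'$ contributes $-uv$, and $\li(M)$ contributes
$$\ell(u):=\li(e^u)+u\log(1-e^u).$$
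Using principal branches, we see that
\begin{equation}\label{limits}
\ell(u)\rightarrow\frac{\pi^2}{6}\ \text{ as }u\rightarrow0,\qquad
\ell(u)\rightarrow0\ \text{ as }{\rm Re}\,u\rightarrow-\infty\text{ with }{\rm Im}\,u\text{ bounded}.
\end{equation}
Choose logarithms $\omega_R$ of the variables of the bounded regions, with $\omega_R=0$ for the region of value $1$,
and write $\omega_c=\omega_R$ for $c$ in $R$. The termwise description gives
\begin{equation}\label{sum}
V_0(\bz)\equiv\sum_nV_{n,0}(\zeta),\qquad W_0(\bw)\equiv\sum_nW_{n,0}(\omega),
\end{equation}
where $V_{n,0}:=(V_n)_0$ and $W_{n,0}:=(W_n)_0$.

\section{Shapes and derivatives at a vertex}\label{sec4}

The shape parameter of an oriented ideal tetrahedron $v_0v_1v_2v_3$ at the edge $v_0v_1$ is the cross-ratio
$$[v_0,v_1,v_2,v_3]:=\frac{(v_0-v_3)(v_1-v_2)}{(v_0-v_2)(v_1-v_3)}.$$
Name each corner of a crossing by its equatorial edge. At a trivalent vertex, the two corners next to the missing side
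both stand for the flat corner. In \cite[Section 4]{CM}, the surviving tetrahedra among (\ref{five}) receive the shape parameters
\begin{equation}\label{shapes}
\frac{w_{DA}}{w_{AB}},\quad \frac{w_{BC}}{w_{CD}},\quad \frac{w_{BC}}{w_{AB}},\quad
\frac{w_{DA}}{w_{CD}},\quad \frac{w_{AB}\,w_{CD}}{w_{BC}\,w_{DA}},
\end{equation}
respectively.

The complete hyperbolic structure sends each ideal vertex of the universal cover of $S^3-K$ to a point of
$\partial\mathbb{H}^3=\mathbb{C}\cup\{\infty\}$. For either triangulation, a solution is geometric when its shape parameters are
the cross-ratios of these points. (The tetrahedra need not be positively oriented.)
Such parameters automatically satisfy the edge relations and the cusp conditions.

For an essential $\bz$, define the {\it model octahedron} at $n$ by putting $E=0$ and $F=\infty$, and putting each of $A,B,C,D$
at the variable of its side. A missing under side is put at $0$ and a missing over side at $\infty$.
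The two ends of each contracted edge then coincide, and the tetrahedron of a corner $c$ has cross-ratio
$[0,\infty,z_{c^-},z_{c^+}]=t_c$.

\begin{lem}\label{cross}
The shape parameters (\ref{shapes}) are the cross-ratios of the surviving tetrahedra in the model octahedron
if and only if (\ref{key}) holds at $n$ for some $\lambda_n\neq0$.
\end{lem}

\begin{proof}
In the model, $s_{AB}=B/A$, $s_{BC}=B/C$, $s_{CD}=D/C$ and $s_{DA}=D/A$, also at flat and outer corners. We have
$$[A,F,B,D]=\frac{1-D/A}{1-B/A},\qquad [B,E,A,C]=\frac{1-B/C}{1-B/A},$$
$$[A,C,D,B]=\frac{(1-B/A)(1-D/C)}{(1-B/C)(1-D/A)},$$
and the other two cross-ratios follow by exchanging $A$ with $C$ and $B$ with $D$.
So the cross-ratios are obtained from (\ref{shapes}) by writing $1-s_c$ for $w_c$.
It remains to note that the surviving parameters (\ref{shapes}) determine all ratios of the $w_c$ at the inner corners of $n$,
and that $w_c=1-s_c=0$ at an outer corner.
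\end{proof}

The next lemma is the only computation with the derivatives of $W_n$ that we need.

\begin{lem}\label{deriv}
Put $x_c=1-p\,s_c$ at the corners of $n$, where $p\in\mathbb{C}$. If $(x_c)$ is regular, then
$$y_c:=\exp\left(x_c\frac{\partial W_n}{\partial x_c}\right)=(p\,s_c)^{\sigma_c}$$
at each non-flat corner with $x_c\neq0$.
\end{lem}

\begin{proof}
At a trivalent vertex, $x_f=1$, and (\ref{W3}) gives $y_c=(1-x_c)^{\sigma_c}$.
At a four-valent vertex, $\sigma_r=(-1)^r\sigma_0$, and differentiating (\ref{W4}) gives
$$y_r^{\sigma_r}=\frac{(x_r-x_{r-1})(x_r-x_{r+1})}{x_{r-1}x_{r+1}-x_rx_{r+2}}.$$
For $r\neq0$, this also holds when $x_0=0$. We have $s_0s_2=s_1s_3$, since both products equal $BD/AC$.
Therefore, with $\delta_r:=s_r+s_{r+2}-s_{r-1}-s_{r+1}$,
\begin{equation}\label{factor}
(x_r-x_{r-1})(x_r-x_{r+1})=p^2s_r\delta_r,\qquad x_{r-1}x_{r+1}-x_rx_{r+2}=p\,\delta_r,
\end{equation}
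and the quotient is $p\,s_r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We first construct the region variables.

\begin{proof}[Proof of Lemma \ref{corr}]
Let $e$ be a side running from $n$ to $n'$. Let $a,a'$ be the corners on its left at $n,n'$, and $b,b'$ those on its right.
An inner corner $c$ contributes $-\log(1-s_c)$ to $\partial V/\partial\zeta_{c^+}$ and $\log(1-s_c)$ to $\partial V/\partial\zeta_{c^-}$.
This includes flat corners, where the contribution is $0$.
So if both regions along $e$ are bounded, the equation of $\mathcal{H}_1$ for $z_e$ reads
$$\frac{1-s_a}{1-s_{a'}}=\frac{1-s_b}{1-s_{b'}}.$$
Call this nonzero number $\kappa_e$. If only one of the two regions is bounded, define $\kappa_e$ by the ratio in that region.

Around a bounded region, the product of the $\kappa_e$ telescopes to $1$. The boundaries of these regions generate all cycles of $G$,
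and $G$ is connected. Hence there are nonzero numbers $\lambda_n$, unique up to a common factor, with $\lambda_{n'}=\kappa_e\lambda_n$
for every side. These equations say exactly that $\lambda_n(1-s_c)$ is the same at all corners of a bounded region.
In the unbounded region it is $0$. The region of value $1$ fixes the common factor, so $\bw$ exists and is unique.
By Lemma \ref{cross}, it is the assignment whose shape parameters come from subdividing the model octahedra of $\bz$
in the second way, and this is how the correspondence of \cite{CM} is defined.

Now let $\bw$ be essential. The function $W_n$ depends only on ratios, so Lemma \ref{deriv} with $p=1$ shows that, at $\bw$,
\begin{equation}\label{yt}
y_c=t_c
\end{equation}
for each inner non-flat corner. The same holds for a flat corner, because the $y_c$ and the $t_c$ both have product $1$
over the inner corners at $n$. By (\ref{telescope}), we obtain
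$\exp(w_R\,\partial W/\partial w_R)=\prod_{c\text{ in }R}t_c=1$.
\end{proof}

\begin{lem}\label{local}
Let $\bz$ and $\bw$ be essential and satisfy (\ref{key}). Then, at every vertex $n$,
$$V_{n,0}(\zeta)\equiv W_{n,0}(\omega)+\sum_{\text{\rm inner }c\text{ \rm at }n}\tau_c\,\omega_c.$$
\end{lem}

\begin{proof}
Let $p$ run from $0$ to $1$ along the real segment, with small detours around any points $1/s_c$ in its interior.
For all corners at $n$, the outer one included, put
$$x_c(p):=1-p\,s_c,\qquad \eta_c(p):=\log x_c(p).$$
We continue $\eta_c(p)$ and $\li(p\,s_c)$ along the path from their principal branches at $p=0$.
The point $x(1)$ is proportional to $(w_c)$, so it is regular. The differences $x_c-x_{c'}$ are constant multiples of $p$,
and at a four-valent vertex so is $x_0x_2-x_1x_3$, by (\ref{factor}).
Hence $x(p)$ is regular, with nonzero entries, at every interior point of the path.

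Put $g(p):=W_{n,0}(\eta(p))$, using all the terms of (\ref{W4}) or (\ref{W3}). A flat corner has $\eta_f(p)=0$.
So (\ref{dF}) and Lemma \ref{deriv} give
$$dg=-\sum_c\sigma_c\log(1-p\,s_c)\,\frac{dp}{p}=d\Bigl(\sum_c\sigma_c\,\li(p\,s_c)\Bigr).$$
As $p\rightarrow0$, all $\eta_c(p)$ tend to $0$. By (\ref{limits}), each dilogarithm then contributes $\pi^2/6$, with its sign,
and so $g(p)\rightarrow0$ for both (\ref{W4}) and (\ref{W3}). Therefore
$$g(p)\equiv\sum_c\sigma_c\,\li(p\,s_c)=\sum_c\sigma_c\Bigl(\li(p\,s_c)-\frac{\pi^2}{6}\Bigr),$$
where we used $\sum_c\sigma_c=0$. Now let $p\rightarrow1$. If there is an outer corner, its term on the right tends to $0$.
The terms of $g$ that contain its variable also tend to $0$, by (\ref{limits}), and these are the terms dropped from $W_n$.
Writing $\eta_c:=\eta_c(1)$ for the inner corners, we obtain
\begin{equation}\label{legendre}
W_{n,0}(\eta)\equiv V_n,
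\end{equation}
where $V_n$ has the branch reached along the path.

In the rest of the proof, sums run over the inner corners at $n$. For a non-flat corner, $\sigma_c\tau_c$ is a logarithm of $s_c$, and
$\sigma_c\,\ell(\sigma_c\tau_c)=\sigma_c\,\li(s_c)+\tau_c\eta_c$. Hence
$$V_{n,0}(\zeta)\equiv V_n+\sum_c\tau_c\eta_c\equiv W_{n,0}(\eta)+\sum_c\tau_c\eta_c.$$
The last expression is unchanged when $2\pi i$ is added to one $\eta_c$. This follows from Lemma \ref{branch},
since $\tau_c$ is a logarithm of $y_c$ by (\ref{yt}).
It is also unchanged when one constant is added to all the $\eta_c$, since $W_{n,0}$ depends only on their differences
and $\sum_c\tau_c=0$. By (\ref{key}), these two operations carry $\eta$ to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sum Lemma \ref{local} over the vertices, and group the corners by regions. By (\ref{sum}) and (\ref{telescope}),
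$$V_0(\bz)-W_0(\bw)\equiv\sum_{\text{bounded }R}\omega_R\sum_{c\text{ in }R}\tau_c=0.$$
This proves the first statement, for any choice of branches and any choice of the corners numbered $0$.

For the second, lift the collapsed octahedron at a vertex $n$ to the universal cover, and send its vertices to
$\partial\mathbb{H}^3$ by the complete structure. Since $\bz^{(0)}$ is geometric, the tetrahedra around $EF$ are nondegenerate,
with cross-ratios $t_c$. A M\"obius transformation puts $E$ at $0$ and $F$ at $\infty$, and then consecutive equatorial points
have ratios $t_c$. After a rescaling, we thus have the model octahedron of $\bz^{(0)}$.
The tetrahedra of Thurston triangulation are spanned by the same points, so by Lemma \ref{cross} their cross-ratios
are the shape parameters of $\bw^{(0)}$. By Lemma \ref{corr}, $\bw^{(0)}$ solves $\mathcal{H}_2$,
and no other assignment has these shape parameters. Hence it is the geometric solution of $\mathcal{H}_2$.
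Finally, the first statement applied to $\bz^{(0)}$, together with Theorem \ref{yokota}, gives
$$W_0(\bw^{(0)})\equiv V_0(\bz^{(0)})\equiv i(\vol(K)+i\,\cs(K))\modulo.$$
\end{proof}

\end{document}
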